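\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Wcal}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\ee}{{\mathbf e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
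\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Affine processes with affine time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the stationary affine processes that remain affine when time is reversed, and in particular the reversible ones. The dimension and the state space are arbitrary, jumps are allowed, and no moments are assumed. We only require that no linear functional of the process evolves deterministically. Up to an affine map, such a process consists of independent components of three kinds: (i) linear migration processes on a discrete simplex or orthant; (ii) gamma--Poisson processes, which couple a square-root diffusion to particle counts; (iii) diffusions assembled from an Ornstein--Uhlenbeck process and a Wishart process on a Euclidean Jordan algebra. Conversely, all of these have affine time reversal. The proof attaches a finite-dimensional Lie algebra to the process and reads off the state space from its structure.
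\\[2ex]
\noindent{\textbf{Keywords:} Affine processes, Time reversal, Reversibility, State space, Wishart processes.}
\\[2ex]
\noindent{\textbf{MSC2020 subject classifications:} 60J25, 60G10, 60J27, 60J60, 17B70.}
\end{abstract}

\section{Introduction}

A process is affine if its drift, diffusion matrix and jump intensities depend affinely on its position. A basic question, raised by \citet[Section~12]{dfs}, is which sets can carry such a process and which dynamics they allow. It has mostly been approached by fixing a class of sets in advance: products of lines and half-lines \citep{dfs}, positive semidefinite matrices \citep{cfmt}, symmetric cones \citep{ckmt}, or polyhedra and quadrics \citep{sv}. \citet{kl} treat compact sets. They show that diffusion is then impossible, and they single out a family of Markov chains on discrete simplices.

In this paper the state space is left free, and a condition is placed on the dynamics. The stationary Ornstein--Uhlenbeck, square-root and Wishart processes, the linear birth--death processes, and the simplex chains just mentioned all remain affine when run backwards. For a general affine process this fails, because the reversed characteristics involve ratios and logarithmic derivatives of the stationary law. We prove that having an affine time reversal characterizes these classical models, together with two ways of coupling them. The result is a complete list of state spaces, stationary laws and parameters, in every dimension. Lattices, simplices, symmetric cones, paraboloids and varieties of low-rank matrices all come out of one hypothesis. Nothing is claimed about affine processes whose reversal is not affine.

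The closest earlier results that we know of are one-dimensional and assume reversibility. \citet{handa} observes that gamma laws are the only reversible laws of continuous-state branching processes with immigration. In discrete time, \citet{dgj} classify the reversible scalar affine chains, and \citet{weiss} shows that reversible autoregressions are Gaussian. The ingredients of our list are also classical; see \citet{milch} and \citet{kelly} for migration processes, and \citet{bru} for Wishart processes. The gamma--Poisson process is a continuous-time relative of a Gibbs sampler studied by \citet{dks}. Our contribution is that the list is complete.

The proof has three steps. Comparing the two directions of time gives integration by parts formulas for the stationary law, and these force it to have exponential moments. Next, the two generators and the coordinate functions turn out to lie in a finite-dimensional Lie algebra. Its nilradical produces Gaussian and Poisson coordinates. After a quadratic change of variables, each of its simple factors produces an independent block to which one of two theorems of \citet{c91,c96} applies. Finally we compute the possible dynamics on each block.

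Section~\ref{S:setup} contains the definitions and the main results. The three steps are carried out in Sections~\ref{S:rel}, \ref{S:law} and~\ref{S:dyn}. Section~\ref{S:ex} spells out some special cases, and Appendix~\ref{APP} states the classification theorems that we use. We write $\N=\{0,1,\dots\}$, $\S^n$ for the real symmetric $n\times n$ matrices, $e_1,e_2,\dots$ for the unit vectors, and $e_0=0$. We put $\chi_u(x)=e^{\langle u,x\rangle}$ and $\Delta_\xi f=f(\cdot+\xi)-f$. A linear map is \emph{stable} if all its eigenvalues have negative real part.

\section{Setup and main results}\label{S:setup}

Let $X=(X_t)_{t\in\R}$ be a stationary c\`adl\`ag process in $\R^d$. Let $\mu$ be the law of $X_0$. The \emph{state space} $E$ is the support of $\mu$, and the \emph{time reversal} of $X$ is $X^*_t=X_{(-t)-}$.

\begin{definition}\label{D:affine}
The process $X$ is \emph{affine} if, in some filtration, $(X_t)_{t\ge0}$ is a semimartingale with differential characteristics $b(X_{t-})$, $c(X_{t-})$, $F(X_{t-},d\xi)$, where $b$, $c$, $F$ are affine in $x$, and where $c(x)$ is positive semidefinite and $F(x,\cdot)$ is a L\'evy measure for $x\in E$. It is \emph{doubly affine} if both $X$ and $X^*$ are affine. It is \emph{nondegenerate} if there is no $w\ne0$ such that, for every $t\ge0$, $\langle w,X_t\rangle$ is almost surely a function of $X_0$.
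\end{definition}

This is the notion of affine process used by \citet{kl}, under a stationary initial law. The generator of $X$ is
\[
\Gcal f=\langle b,\nabla f\rangle+\tfrac12\tr(c\nabla^2f)+\int\big(\Delta_\xi f-\langle\xi,\nabla f\rangle\mathbf 1_{\{\|\xi\|\le1\}}\big)F(\cdot,d\xi).
\]
When $F$ is known to be finite we omit the truncation term and adjust $b$ accordingly. Having these characteristics is equivalent to solving the local martingale problem for $\Gcal$; see \citet[Theorem~II.2.42]{js}. Objects that belong to $X^*$ carry a star.

Nondegeneracy implies that $E$ affinely spans $\R^d$. It does not require noise in every direction: the position and velocity of a damped oscillator driven by white noise form a nondegenerate process. Some such condition is needed, since $X_t\equiv X_0$ is doubly affine for every $\mu$.

We now describe the three families. For the first two, let $n\ge1$, let $Q=(q_{ij})_{0\le i,j\le n}$ be the rate matrix of an irreducible Markov chain, and let $\pi$ be the positive row vector with $\pi Q=0$ and $\pi_0=1$. Write $|x|=x_1+\dots+x_n$ and $|\pi|=\pi_1+\dots+\pi_n$. Both families have the jump kernel
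\begin{equation}\label{eq:F}
F(x,\cdot)=\sum_{i\ne j}q_{ij}\,x_i\,\delta_{e_j-e_i},
\end{equation}
with $i,j\in\{0,\dots,n\}$. They differ in the meaning of $x_0$.

\begin{definition}\label{D:mig}
Let $\epsilon\in\{-1,0,1\}$ and $p>0$. Assume $p\in\N$ if $\epsilon=-1$, and $|\pi|<1$ if $\epsilon=1$. A \emph{linear migration process} is a stationary affine process in $\N^n$ with $b=c=0$, with jump kernel \eqref{eq:F} for $x_0=p+\epsilon|x|$, and with law
\[
\mu(x)\propto\prod_{k=0}^{|x|-1}(p+\epsilon k)\ \prod_{i=1}^n\frac{\pi_i^{x_i}}{x_i!}.
\]
\end{definition}

The three values of $\epsilon$ give a multinomial law on $\{|x|\le p\}$, a product of Poisson laws, and a negative multinomial law.

\begin{definition}\label{D:gp}
Let $\alpha,p>0$ and $|\pi|<1$. A \emph{gamma--Poisson process} is a stationary affine process with states $(x_0,x_1,\dots,x_n)\in\R_+\times\N^n$ of the following form. The counts $x_1,\dots,x_n$ move only by the jumps \eqref{eq:F}. The coordinate $x_0$ is continuous, with drift $\alpha(p+|x|-x_0)$ and diffusion coefficient $2\alpha x_0$. The law is
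\[
\mu(dx_0,x_1,\dots,x_n)\propto x_0^{p+|x|-1}e^{-x_0}\,dx_0\ \prod_{i=1}^n\frac{\pi_i^{x_i}}{x_i!}.
\]
\end{definition}

For the third family, let $J$ be a Euclidean Jordan algebra with product $\circ$, unit $\ee$ and quadratic representation $P(u)a=2u\circ(u\circ a)-u^2\circ a$; see \citet{fk}. The basic example is $\S^n$, where $u\circ a=(ua+au)/2$ and $P(u)a=uau$. For each simple ideal $J_i$ of $J$, with rank $r$ and Peirce constant $k$, choose
\[
p_i\in\{k/2,\,k,\,\dots,\,(r-1)k/2\}\cup\big((r-1)k/2,\infty\big).
\]
Give $J$ the inner product $\langle u,x\rangle=\sum_ip_i\tr(u_i\circ x_i)$. The \emph{Wishart law} on $J$ is the probability measure with Laplace transform
\begin{equation}\label{eq:wishlaw}
\int e^{\langle u,x\rangle}\mu(dx)=\prod_i\det(\ee_i-u_i)^{-p_i}.
\end{equation}
It has mean $\ee$ and identity covariance. Its support in $J_i$ is the cone of squares, or the set of squares of rank at most $j$ if $p_i=jk/2$ with $j<r$. Let $a\in J$ be a square and $\delta$ a derivation of $J$. A \emph{Wishart process} with parameters $(a,\delta)$ is a stationary affine process with law \eqref{eq:wishlaw}, no jumps, and
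\begin{equation}\label{eq:wish}
b(x)=a-a\circ x+\delta x,\qquad\langle u,c(x)u\rangle=2\langle P(u)a,x\rangle,
\end{equation}
where the linear part of $b$ is required to be stable. For $J=\R$ this is a square-root diffusion.

By an \emph{Ornstein--Uhlenbeck process} we mean the stationary solution in $\R^n$ of
\begin{equation}\label{eq:OU}
dY_t=(S-\tfrac12a_0)Y_t\,dt+a_0^{1/2}dB_t,
\end{equation}
where $B$ is Brownian motion, $a_0$ is positive semidefinite, $S$ is skew-symmetric, and $S-\frac12a_0$ is stable. Its law is standard normal. By It\^o's formula, $YY^\top$ is a Wishart process in $\S^n$ with $p=1/2$ and parameters $(a_0,[S,\cdot\,])$.

\begin{definition}\label{D:wg}
Let $Y$ be an Ornstein--Uhlenbeck process in $\R^n$ and $W$ an independent Wishart process in $J$, where $n=0$ and $J=\{0\}$ are allowed. Let $(a,\delta)$ be the parameters of the Wishart process $\widehat W=(YY^\top,W)$ in $\S^n\oplus J$. Let $U\subseteq\S^n\oplus J$ be a subalgebra that projects onto $J$ and satisfies $a\circ U\subseteq U$ and $\delta U\subseteq U$. With $\Pi_U$ the orthogonal projection onto $U$, we call $(Y,\Pi_U\widehat W)$ a \emph{Wishart--Gaussian process}.
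\end{definition}

Our main result says that there is nothing else.

\begin{theorem}\label{T:main}
The processes in Definitions~\ref{D:mig}--\ref{D:wg} exist and are unique in law. A stationary c\`adl\`ag process is nondegenerate and doubly affine if and only if, after an invertible affine transformation, it is a vector of independent processes, each of which is
\begin{enumerate}
\item a linear migration process,
\item a gamma--Poisson process, or
\item a Wishart--Gaussian process.
\end{enumerate}
Time reversal replaces $q_{ij}$ by $\pi_jq_{ji}/\pi_i$ and $(S,\delta)$ by $(-S,-\delta)$, and leaves the other parameters unchanged.
\end{theorem}

In particular, such a process has at most $d(d+1)$ jump sizes, and it is continuous if $E$ is connected. A reversible affine process, meaning one for which $X^*$ and $X$ have the same law, is doubly affine. The last sentence of the theorem therefore gives the following.

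\begin{corollary}\label{C:rev}
The nondegenerate reversible affine processes are exactly the processes of Theorem~\ref{T:main} with $\pi_iq_{ij}=\pi_jq_{ji}$, $S=0$ and $\delta=0$.
\end{corollary}

The proof also shows that one substitution linearizes the Riccati equations of all these models. If a probability measure $\mu$ has a Laplace transform $\Lambda$ that is finite near zero, and does not live on a hyperplane, then $u\mapsto m(u)=\nabla\log\Lambda(u)$ is a diffeomorphism near zero. For $m=m(u)$ we write
\begin{equation}\label{eq:rho}
\rho_m=\chi_u/\Lambda(u),\qquad V(m)=\nabla^2\log\Lambda(u).
\end{equation}
Thus $\rho_m\mu$ is the exponential tilt of $\mu$ with mean $m$, and $V(m)$ is its covariance. One calls $V$ the \emph{variance function} of $\mu$.

\begin{corollary}\label{C:transform}
Let $X$ be nondegenerate, doubly affine and centered, and define the matrix $M$ by $\E[X_{-t}\mid X_0]=e^{tM}X_0$ for $t\ge0$. Then, for $m$ near zero and all $t\ge0$,
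\[
\E[\rho_m(X_t)\mid X_0]=\rho_{e^{tM}m}(X_0).
\]
\end{corollary}

\section{Jumps, diffusion and drift}\label{S:rel}

In this section $X$ is nondegenerate and doubly affine. We show that each of its characteristics gives an integration by parts formula for $\mu$, and deduce that $\mu$ has exponential moments. We often use that an affine function which vanishes $\mu$-a.e.\ is zero.

\begin{lemma}\label{L:dual}
For $f,g\in C_c^\infty(\R^d)$ we have $\Gcal f\in L^1(\mu)$, the process $f(X_t)-\int_0^t\Gcal f(X_s)ds$ is a martingale, and
\begin{equation}\label{eq:dual}
\int g\,\Gcal f\,d\mu=\int f\,\Gcal^*g\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
We may take $f\ge0$. Then $\Gcal f$ is continuous, and it is nonnegative on $E$ outside the support of $f$. So it is bounded below on $E$. Localization and monotone convergence give $\E\int_0^1\Gcal f(X_s)ds\le\|f\|_\infty$. By stationarity $\Gcal f\in L^1(\mu)$, and the local martingale is a martingale. The variables $\Gcal f(X_s)$ are identically distributed and right-continuous in $s$, hence right-continuous in $L^1$. Therefore $t\mapsto\E[g(X_0)f(X_t)]$ has right derivative $\int g\,\Gcal f\,d\mu$ at zero. This function equals $\E[f(X_0^*)g(X_t^*)]$, which proves \eqref{eq:dual}.
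\end{proof}

\begin{definition}
A \emph{jump relation} is a triple $(\xi,\phi,\psi)$, where $\xi\ne0$ and $\phi,\psi$ are nonzero affine functions that are nonnegative on $E$, such that
\begin{equation}\label{eq:jump}
\int\phi\,f(\cdot+\xi)\,d\mu=\int\psi f\,d\mu,\qquad f\in C_c^\infty(\R^d).
\end{equation}
A \emph{flow relation} is a pair $(v,h)$ of an affine vector field and an affine function such that
\[
\int\langle v,\nabla f\rangle\,d\mu=\int hf\,d\mu,\qquad f\in C_c^\infty(\R^d).
\]
\end{definition}

\begin{lemma}\label{L:rel}
\begin{enumerate}
\item There is a L\'evy measure $\nu$ such that $F(x,d\xi)=\phi_\xi(x)\nu(d\xi)$ and $F^*(x,-d\xi)=\psi_\xi(x)\nu(d\xi)$, where $(\xi,\phi_\xi,\psi_\xi)$ is a jump relation for $\nu$-a.e.\ $\xi$.
\item There is an affine map $\ell\colon\R^d\to\R^d$ such that $(cw,\langle w,\ell\rangle)$ is a flow relation for every $w\in\R^d$.
\item Let $K_0$ be the space of all $w$ with $cw\equiv0$ and $\langle w,\xi\rangle=0$ for $\nu$-a.e.\ $\xi$. There is a flow relation $(v,h)$ with $\langle w,v\rangle=\langle w,b\rangle$ for all $w\in K_0$.
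\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose affinely independent points $x^0,\dots,x^d\in E$ and put $\nu(d\xi)=\sum_k(F(x^k,d\xi)+F^*(x^k,-d\xi))$. Extending the densities at these points affinely gives $\phi_\xi$ and $\psi_\xi$, with
\begin{equation}\label{eq:norm}
\textstyle\sum_k\big(\phi_\xi(x^k)+\psi_\xi(x^k)\big)=1.
\end{equation}
For $\nu$-a.e.\ $\xi$ they are nonnegative on a countable dense subset of $E$, hence on $E$. For $f,g$ with disjoint supports, \eqref{eq:dual} reads
\[
\iint g(x)f(x+\xi)\phi_\xi(x)\,\mu(dx)\nu(d\xi)=\iint g(x-\xi)f(x)\psi_\xi(x)\,\mu(dx)\nu(d\xi).
\]
The two sides thus define the same Radon measure on the complement of the diagonal in $\R^d\times\R^d$. Disintegrating with respect to $\xi$ gives \eqref{eq:jump} for $\nu$-a.e.\ $\xi$. By \eqref{eq:norm} one of $\phi_\xi,\psi_\xi$ is nonzero, and then so is the other.

(ii) For $0<\varepsilon<1$, subtract $\int_{\|\xi\|>\varepsilon}f(\cdot+\xi)F(\cdot,d\xi)$ from $\Gcal f$. What remains is
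\[
\Gcal_\varepsilon f=\tfrac12\tr(c\nabla^2f)+\langle b_\varepsilon,\nabla f\rangle-\kappa_\varepsilon f+\int_{\|\xi\|\le\varepsilon}\big(\Delta_\xi f-\langle\xi,\nabla f\rangle\big)F(\cdot,d\xi),
\]
with $b_\varepsilon$ and $\kappa_\varepsilon$ affine. For $f\in C_c^\infty$ the last term is supported in a fixed compact set and tends to zero uniformly as $\varepsilon\to0$. By (i), the operators $\Gcal_\varepsilon$ and $\Gcal^*_\varepsilon$ satisfy \eqref{eq:dual}. As they have finite range, $g$ may now be any smooth function. Apply this to the pairs $(\langle w,\cdot\rangle f,1)$ and $(f,\langle w,\cdot\rangle)$ and subtract. The result is
\[
\int\langle cw,\nabla f\rangle\,d\mu=-\lim_{\varepsilon\to0}\int\langle w,b_\varepsilon+b^*_\varepsilon\rangle f\,d\mu.
\]
The affine maps form a finite-dimensional space whose points are separated by these integrals. Hence $-(b_\varepsilon+b_\varepsilon^*)$ converges, and its limit is the required $\ell$.

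(iii) By (ii), $\int\tr(c\nabla^2f)d\mu=\int\langle\ell,\nabla f\rangle d\mu$. The duality for the pair $(f,1)$ therefore gives
\[
\int\big(\langle b_\varepsilon+\tfrac12\ell,\nabla f\rangle-(\kappa_\varepsilon-\kappa_\varepsilon^*)f\big)\,d\mu\to0.
\]
By finite dimensionality there are flow relations $(v_\varepsilon,h_\varepsilon)$ with $v_\varepsilon-b_\varepsilon-\frac12\ell\to0$. For $w\in K_0$ we have $\langle w,\ell\rangle=0$ and $\langle w,b_\varepsilon\rangle=\langle w,b\rangle$. So the projection of $v_\varepsilon$ onto $K_0$ converges to that of $b$. The projections of the fields of all flow relations form a linear space, which is closed. This proves (iii).
\end{proof}

The noise need not act in every direction. The next lemma uses the drift to transport the relations into the missing ones.

\begin{lemma}\label{L:span}
There are finitely many jump relations $(\xi_i,\phi_i,\psi_i)$ and affine maps $\bar c\colon\R^d\to\S^d$ and $\bar\ell\colon\R^d\to\R^d$ such that $\bar c$ is positive semidefinite on $E$, each $(\bar cw,\langle w,\bar\ell\rangle)$ is a flow relation, and
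\begin{equation}\label{eq:span}
\bar cw\equiv0\ \text{ and }\ \langle w,\xi_i\rangle=0\text{ for all }i\quad\Longrightarrow\quad w=0.
\end{equation}
\end{lemma}

\begin{proof}
Take $(v,h)$ from Lemma~\ref{L:rel}(iii), write $v(x)=v(0)+Rx$, and let $g_t$ be the flow of $v$. The function $h_t=\int_0^th\circ g_s\,ds$ is affine. For $f\in C_c^\infty$, the functions $f_t=e^{-h_t}f\circ g_t$ satisfy $\partial_tf_t=\langle v,\nabla f_t\rangle-hf_t$, so $\int f_t\,d\mu$ is constant. Thus $g_t$ maps $e^{-h_t}\mu$ to $\mu$, and in particular $g_t(E)=E$.

Multiplying $\mu$ by the exponential of an affine function preserves both kinds of relations, and changes only their right-hand sides. Affine maps transport relations. Consequently the columns of $c_t=e^{tR}(c\circ g_{-t})e^{tR^\top}$ belong to flow relations, and $e^{tR}\xi$ belongs to a jump relation whenever $\xi$ does.

Suppose that $c_tw\equiv0$ for all $t$, and that $w$ is orthogonal to the vectors of all jump relations. Then $w_t=e^{tR^\top}w\in K_0$ for all $t$. The process $s\mapsto\langle w_{t-s},X_s\rangle$ has neither jumps nor diffusion, and its drift is
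\[
\langle w_{t-s},b(X_s)-RX_s\rangle=\langle w_{t-s},v(0)\rangle.
\]
So $\langle w,X_t\rangle$ is a function of $X_0$, and $w=0$. Finitely many of these linear conditions on $w$ already force $w=0$. Let $\bar c$ be the sum of the matrices $c_t$ that occur among them.
\end{proof}

\begin{proposition}\label{P:mom}
For some $r>0$, both $\int e^{r\|x\|}\mu(dx)$ and $\int_{\|\xi\|>1}e^{r\|\xi\|}\nu(d\xi)$ are finite.
\end{proposition}

\begin{proof}
Put $D_wf=\langle\bar cw,\nabla f\rangle+\sum_i\langle w,\xi_i\rangle\phi_i\Delta_{\xi_i}f$, and write $\bar\ell+\sum_i(\psi_i-\phi_i)\xi_i$ as $x\mapsto Ax+z$. Then
\begin{equation}\label{eq:stein}
\int D_wf\,d\mu=\int\langle w,Ax+z\rangle f(x)\,\mu(dx),\qquad f\in C_c^\infty(\R^d).
\end{equation}

We claim that $A$ is invertible. Suppose $A^\top w=0$. Let $g(x)=\arctan\langle w,x\rangle-C$, with $C$ such that $\int g\,d\mu=0$. Each term of $D_wg$ is nonnegative on $E$. Let $\zeta_k=\zeta(\cdot/k)$, where $0\le\zeta\in C_c^\infty$ equals one near zero. The gradient and the increments of $\zeta_k$ are $O(1/k)$, and the coefficients of $D_w$ are $O(k)$ where these do not vanish. Hence $D_w(\zeta_kg)-\zeta_kD_wg$ is uniformly bounded, and it tends to zero pointwise. Fatou's lemma and \eqref{eq:stein} give $\int D_wg\,d\mu\le\langle w,z\rangle\int g\,d\mu=0$. So each term of $D_wg$ vanishes on $E$, and $w=0$ by \eqref{eq:span}.

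Equation \eqref{eq:stein} is an identity between tempered distributions. Taking Fourier transforms shows that the characteristic function $\hat\mu$ satisfies
\[
(A+A_1(u))\nabla\hat\mu(u)=z_1(u)\hat\mu(u)
\]
in the sense of distributions, with $A_1$ and $z_1$ entire and $A_1(0)=0$. Near zero this reads $\nabla\hat\mu=\hat\mu\,\eta$ with $\eta$ analytic. Since $\hat\mu$ is continuous, it is $C^1$ there, and $\hat\mu(u)=\exp\int_0^1\langle\eta(su),u\rangle ds$. A characteristic function that is analytic at zero belongs to a law with exponential moments.

Finally, $\int\phi_\xi\,d\mu=\int\psi_\xi\,d\mu$ is bounded away from zero, by \eqref{eq:norm} and the equivalence of norms on affine functions. From $e^{r\|\xi\|}\le e^{2r\|x\|}+e^{2r\|x+\xi\|}$ and \eqref{eq:jump} we get
\[
e^{r\|\xi\|}\int\phi_\xi\,d\mu\le\int(\phi_\xi+\psi_\xi)(x)\,e^{2r\|x\|}\mu(dx).
\]
For small $r$ the right-hand side is bounded in $\xi$, again by \eqref{eq:norm}. So $\nu$ even has bounded support.
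\end{proof}

We record three consequences. First, by cutoff and dominated convergence, \eqref{eq:dual} and all relations extend to polynomials and to $\chi_u$ for small $u$. Second, the martingale property extends to polynomials in the same way. Since $\Gcal$ does not raise the degree, it follows that
\begin{equation}\label{eq:moment}
\E[f(X_{s+t})\mid\Fcal_s]=(e^{t\Gcal}f)(X_s)\qquad\text{for polynomials $f$ and $s,t\ge0$.}
\end{equation}
Thus $\mu$ and $\Gcal$ determine all mixed moments of $X$, and hence its law.

Third, let $H$ be the space of complex affine functions with $\mu$-mean zero. By \eqref{eq:moment}, $e^{t\Gcal}$ is an $L^2(\mu)$-contraction of $H$, and it preserves the norm of $f$ exactly when $f(X_t)$ is a function of $X_0$. Therefore, for any stationary affine process that satisfies \eqref{eq:moment} and whose state space affinely spans $\R^d$,
\begin{equation}\label{eq:stable}
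\text{$X$ is nondegenerate}\quad\Longleftrightarrow\quad\text{$\Gcal$ is stable on $H$.}
\end{equation}

\section{The stationary law}\label{S:law}

Let $\mu$ be a probability measure with an exponential moment that does not live on a hyperplane. Let $\Pcal\subseteq L^2(\mu)$ be the space of complex polynomials, with inner product $(f,g)=\int f\bar g\,d\mu$. We identify a polynomial with the operator of multiplication by it. Let $\fa=\C\oplus H$ be the space of affine functions. An operator on $\Pcal$ is \emph{real} if it commutes with complex conjugation.

\begin{definition}\label{D:adm}
A complex Lie algebra $\fg$ of operators on $\Pcal$ is \emph{admissible} for $\mu$ if
\begin{enumerate}
\item $\fa\subseteq\fg$, and $D1\in\fa$ for all $D\in\fg$;
\item each $D\in\fg$ has an adjoint $D^*\in\fg$, and its complex conjugate lies in $\fg$;
\item the subalgebra $\fk=\{D\in\fg\colon D1=D^*1=0\}$ contains a real self-adjoint operator $N$ with $(Nf,f)>0$ for all nonzero $f\in H$.
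\end{enumerate}
\end{definition}

\begin{lemma}\label{L:adm}
If $X$ is nondegenerate and doubly affine, then $\mu$ has an admissible algebra with $\Gcal,\Gcal^*\in\fk$.
\end{lemma}

\begin{proof}
With the relations of Lemma~\ref{L:span}, define
\[
Nf=-\tr(\bar c\nabla^2f)+\langle\bar\ell,\nabla f\rangle-\sum_i\big(\phi_i\Delta_{\xi_i}f+\psi_i\Delta_{-\xi_i}f\big).
\]
These relations give, for real polynomials $f$ and $g$,
\[
(Nf,g)=\int\Big(\langle\nabla f,\bar c\nabla g\rangle+\sum_i\phi_i\,\Delta_{\xi_i}f\,\Delta_{\xi_i}g\Big)d\mu.
\]
So $N$ is symmetric, and it is positive definite on $H$ by \eqref{eq:span}. Since $N$, $\Gcal$ and $\Gcal^*$ have adjoints, they preserve the polynomials that vanish $\mu$-a.e., and so they act on $\Pcal$. Let $\fg$ be generated by these three operators and $\fa$. Each generator $D$ satisfies $D\chi_u=(k(u)+\langle r(u),\nabla_u\rangle)\chi_u$ as a formal power series in $u$, for some series $k$ and $r$. The commutator of two first-order operators in $u$ has first order, so all $D\in\fg$ have this form. Setting $u=0$ gives $D1\in\fa$.
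\end{proof}

The rest of this section proves the following structural result.

\begin{theorem}\label{T:law}
Let $\fg$ be admissible for $\mu$. There are affine coordinates $(y,z)$ and a vector $q(y)$ of quadratic forms such that $\Phi(y,z)=(y,z-q(y))$ maps $\mu$ to a product $\mu_0\otimes\mu_1\otimes\dots\otimes\mu_r\otimes\delta_0$ with these properties:
\begin{enumerate}
\item $\mu_0$ is the law of $y$. It is a product of Poisson and standard normal laws, and $q$ depends only on the normal coordinates.
\item For $i\ge1$, the variance function of $\mu_i$ is either a multiple of $mm^\top$ plus an affine function of $m$, or is homogeneous quadratic after a translation.
\item Every $D\in\fk$ becomes a sum $D_0+\dots+D_r$. Here $D_i$ acts on the $i$th factor, belongs to an admissible algebra for $\mu_i$, and satisfies $D_i1=D_i^*1=0$. Its eigenvalues on centered affine functions are eigenvalues of $D$ on $H$.
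\end{enumerate}
\end{theorem}

Lie algebras of creation and annihilation operators have long been used to study laws of Meixner type; see \citet{fs} and \citet{stan}. The splitting in Lemma~\ref{L:split} is an algebraic form of the metaplectic factorization of highest weight representations \citep{neeb}. We use standard Lie theory as in \citet{knapp}, and write $\mathcal U(\cdot)$ for enveloping algebras.

\begin{lemma}\label{L:basic}
Let $\fg$ be admissible.
\begin{enumerate}
\item $\fk$ preserves $H$ and acts faithfully on it, and $\fg$ has finite dimension.
\item If $D\in\C+\fk$ is self-adjoint, then $\ad D$ is diagonalizable with real eigenvalues.
\item Write $\fg=\fg^-\oplus\fg^0\oplus\fg^+$ according to the sign of the eigenvalues of $\ad N$. Then $(\fg^+)^*=\fg^-$, $\fg^-1=0$, $\fg^0\subseteq\C+\fk$ and $\Pcal=\mathcal U(\fg^+)1$. In particular,
\begin{equation}\label{eq:pos}
(A1,B1)=([B^*,A]1,1),\qquad A,B\in\fg^+.
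\end{equation}
\item For $D\in\fg$, the Taylor coefficients in $u$ of $\chi_{-u}D\chi_u$ lie in $\fa$. If the coordinates are centered, $D\in\fk$ is real, and $D^*x=Mx$ componentwise, then $D\rho_m=\langle Mm,\nabla_m\rangle\rho_m$ as a power series in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $D\in\fk$ and $h\in H$, the function $Dh=[D,h]1$ is affine and centered. Let $\fk_0$ be the set of $D\in\fk$ that vanish on $H$. It is closed under adjoints. If $D\in\fk_0$ and $h\in H$ is real, then $[D,h]\in\fk$, and $([D,h]f,g)=(hf,D^*g)=0$ for $f,g\in H$. So $[D,h]\in\fk_0$. The formula $D(hf)=[D,h]f+hDf$ and induction on the degree now give $\fk_0=0$. Hence $\dim\fg\le d^2+2(d+1)$.

(ii) The same formula shows that elements of $\fg$ raise the degree by at most one, and then that elements of $\fk$ do not raise it. So $D$ has an orthonormal eigenbasis in $\Pcal$ with real eigenvalues. The matrix entries in this basis separate the points of $\fg$, and they are eigenvectors of the transpose of $\ad D$ with real eigenvalues.

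(iii) If $[N,D]=\lambda D$, then $[N,D^*]=-\lambda D^*$ and $N(D1)=\lambda D1$. Since $D1\in\fa$, it is zero if $\lambda<0$ and constant if $\lambda=0$. The Poincar\'e--Birkhoff--Witt theorem gives $\Pcal=\mathcal U(\fg)1=\mathcal U(\fg^+)1$.

(iv) The coefficients are iterated commutators of $D$ with coordinates, applied to $1$. So $D\rho_m$ is $\rho_m$ times an affine function of $x$. For $D\in\fk$ this function vanishes at $x=m$, because $(D\rho_m,1)=0$. Since $\nabla_m\rho_m=V(m)^{-1}(x-m)\rho_m$, we get $D\rho_m=\langle r(m),\nabla_m\rangle\rho_m$ for some series $r$. Take the inner product with $x_j$ and use $(\rho_m,x_j)=m_j$. This gives $r(m)=Mm$.
\end{proof}

\begin{lemma}\label{L:heis}
The largest nilpotent ideal $\fn$ of an admissible algebra satisfies $\fn\cap\fg^0=\C$. It has a basis of real operators $1,A_1,\dots,A_n,A_1^*,\dots,A_n^*$ with
\[
A_j1=0,\qquad[A_j,A_k]=0,\qquad[A_j,A_k^*]=\delta_{jk}.
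\]
\end{lemma}

\begin{proof}
The ideal $\fn$ contains $\C$. The terms $\fn_1=\fn$, $\fn_{k+1}=[\fn,\fn_k]$ of its lower central series are invariant under adjoints, conjugation and $\ad N$. Let $D\in\fn\cap\fk$ be self-adjoint. Since $D^kh=((\ad D)^kh)1$, it is nilpotent on $H$, and therefore zero. Hence $\fn\cap\fk=0$. It follows that $\fn\cap\fg^0=\C$, and that $A\mapsto A1$ is injective on $\fn^+=\fn\cap\fg^+$.

Suppose that $\fn_2\not\subseteq\C$, and let $k\ge2$ be maximal with $\fn_k\not\subseteq\C$. Then $[\fn_k,\fn_k]\subseteq\fn_{k+2}=0$. But $\fn_k$ contains a nonzero $A\in\fn^+$ and its adjoint, and $[A^*,A]\ne0$ by \eqref{eq:pos}. So $[\fn,\fn]\subseteq\C$, and $\fn^+$ is abelian because $\fn^+\cap\C=0$. Choose $A_j^*\in\fn^+$ such that the functions $A_j^*1$ form a real orthonormal basis of $\fn^+1$. By injectivity these operators are real, and \eqref{eq:pos} gives their commutators.
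\end{proof}

\begin{lemma}\label{L:split}
There is a map $\Phi$ as in Theorem~\ref{T:law} that takes $\mu$ to $\mu_0\otimes\mu'\otimes\delta_0$, such that properties {\rm(i)} and {\rm(iii)} hold for this product, and such that the admissible algebra for $\mu'$ is the direct sum of $\C$ and a semisimple algebra.
\end{lemma}

\begin{proof}
Let $\fw$ be the Lie algebra spanned by $\fn$ and all products of two elements of $\fn$. Its quadratic elements realize the symplectic algebra of $\fn/\C$, and its linear elements realize the maps $\fn/\C\to\C$. So every derivation of $\fn$ that kills $1$ is given by an element of $\fw$, unique up to a constant. Each $D\in\fg$ thus has a unique decomposition
\[
D=D^\flat+D',\qquad D^\flat\in\fw,\quad[D',\fn]=0,\quad(D'1,1)=0.
\]
The decomposition respects adjoints and conjugation. Modulo constants, $D\mapsto D'$ is a homomorphism that kills $\fn$. Let $\Pcal_0=\mathcal U(\fn^+)1$. Then $D^\flat1\in\Pcal_0$, while $D'1$ is centered and killed by every $A_j$. Therefore
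\begin{equation}\label{eq:proj}
\text{$D^\flat1$ is the orthogonal projection of $D1$ onto $\Pcal_0$.}
\end{equation}

Let $f,g\in\fa$ be real. The operator $[f',g']=-[f^\flat,g^\flat]$ lies in $\fw$ and commutes with $\fn$, so it is a constant. This constant is $(g'1,f'1)-(f'1,g'1)=0$, because $f'$ and $g'$ are real and self-adjoint. Hence $f'$ commutes with $\fa$. It follows that $f'$ is multiplication by the polynomial $f'1$, and likewise for $f^\flat$.

\emph{The law $\mu_0$.} Put $y_j=A_j^*1\in H$. By \eqref{eq:proj}, $y_j'=0$. So $y_j$ is a self-adjoint element of $\fw$ that maps $1$ to $A_j^*1$. Writing it with all $A_k^*$ to the left, we find
\[
y_j=A_j+A_j^*+\sum_{k,l}B^j_{kl}A_k^*A_l,\qquad B^j_{kl}=\int y_jy_ky_l\,d\mu.
\]
The symmetric matrices $B^j$ commute because the $y_j$ do. After an orthogonal change of basis they are all diagonal. Symmetry in the three indices then leaves
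\[
y_j=A_j+A_j^*+\kappa_jA_j^*A_j.
\]
On the orthogonal vectors $(A_1^*)^{k_1}\cdots(A_n^*)^{k_n}1$, these are the recurrences of the Hermite and Charlier polynomials, one in each variable. Thus $\Pcal_0=\C[y]$ and the $y_j$ are independent. If $\kappa_j=0$ then $y_j$ is standard normal, and otherwise $y_j/\kappa_j+\kappa_j^{-2}$ is Poisson.

The Weyl algebra generated by $\fn$ acts faithfully on $\Pcal_0$. In this algebra the normal $y_j$ have degree one and the others have degree two, and their leading terms are algebraically independent. For $f\in\fa$, the polynomial $f^\flat\in\C[y]$ lies in $\fw$. So it is an affine function of $y$ plus a quadratic form in the normal coordinates. Complete $y$ to a real orthonormal basis $(y,z)$ of $H$. By \eqref{eq:proj}, $z_k^\flat$ is orthogonal to every $y_j$, so it has no linear part. Hence $z'=z-q(y)$ up to a constant, with $q$ as in the theorem.

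\emph{The law $\mu'$.} Let $\mu'$ be the law of $z'$ on the linear span of its support. The remaining directions give the factor $\delta_0$. Polynomials in $z'$ are killed by the $A_j$, so they are orthogonal to the centered elements of $\Pcal_0$. Thus mixed moments factorize. As $y$ and $z'$ have exponential moments, they are independent.

By \eqref{eq:proj}, $D'1=(D1)'$ is affine in $z'$. By induction on the degree, the Lie algebra $\C+\{D'\colon D\in\fg\}$ preserves the polynomials in $z'$. Let $\fg'$ be its restriction to them. For $D\in\fk$ we have $D'1=D'^*1=0$ and
\[
D'f'=[D',f']1=(Df)',\qquad f\in H.
\]
So the action of $D'$ on centered affine functions of $z'$ is a quotient of the action of $D$ on $H$. Taking $D=N$ shows that $\fg'$ is admissible.

For $D\in\fk$ we also have $D^\flat1=(D^\flat)^*1=0$, so $D^\flat$ is a combination of the operators $A_j^*A_k$. These operators and $\fn$ span an admissible algebra for $\mu_0$. Since $D^\flat$ commutes with $z'$ and $D'$ commutes with $y$,
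\[
D\big(f(y)g(z')\big)=(D^\flat f)\,g+f\,D'g.
\]
This proves property (iii).

Finally, the quotient of a finite-dimensional Lie algebra by its largest nilpotent ideal is reductive. Hence so is $\fg'/\C$, and the radical $\mathfrak r$ of $\fg'$ satisfies $[\fg',\mathfrak r]\subseteq\C$. Then $\mathfrak r$ is a nilpotent ideal. It commutes with $N'$, because $\ad N'$ is diagonalizable and its square kills $\mathfrak r$. Lemma~\ref{L:heis}, applied to $\fg'$, gives $\mathfrak r=\C$. Levi's theorem completes the proof.
\end{proof}

\begin{lemma}\label{L:ideals}
Let $\fg=\C\oplus\fs^{(1)}\oplus\dots\oplus\fs^{(r)}$ be admissible, with simple ideals $\fs^{(i)}$. Then $\mu=\mu_1\otimes\dots\otimes\mu_r$ in suitable affine coordinates, $\C\oplus\fs^{(i)}$ acts on the $i$th factor as an admissible algebra, and property {\rm(iii)} of Theorem~\ref{T:law} holds for this product.
\end{lemma}

\begin{proof}
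Put $H_i=(\fs^{(i)}\cap\fg^+)1$. By \eqref{eq:pos} these spaces are orthogonal, and their sum is $H$. If $H_i=0$, then $\fs^{(i)}$ acts on $1$ by a character, which must be zero. An ideal that kills $1$ kills all of $\Pcal$, so this is impossible. Hence $H_i\ne0$, and \eqref{eq:pos} shows that $\fs^{(i)}$ does not commute with its adjoint. So $\fs^{(i)}$ is closed under adjoints.

Let $f\in\fa$ be real. Its component in $\fs^{(i)}$ is self-adjoint and commutes with $\fa$, so it is multiplication by a real affine function. Thus $\fa=\C\oplus\bigoplus_i\fa_i$, where $\fa_i=\fa\cap\fs^{(i)}$ is spanned by real functions. As $\fa_i\subseteq\C+H_i$, we have $\C+\fa_i=\C+H_i$. In particular $\fa_i\ne0$, so $\fs^{(i)}$ is closed under conjugation.

The algebra $\Pcal_i$ generated by $\fa_i$ is preserved by $\fs^{(i)}$ and equals $\mathcal U(\fs^{(i)}\cap\fg^+)1$. Polynomials in the other $\fa_j$ are killed by $\fs^{(i)}\cap\fg^-$, so they are orthogonal to the centered elements of $\Pcal_i$. This gives the product form of $\mu$. Write $D\in\fk$ as $\sum_iD_i$ with $D_i\in\C+\fs^{(i)}$ and $(D_i1,1)=0$. The vectors $D_i1\in H_i$ sum to zero, so they vanish, and the same holds for $D_i^*1$. Moreover $D_i=D$ on $\Pcal_i$. This proves (iii), and taking $D=N$ proves admissibility.
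\end{proof}

It remains to treat one simple factor.

\begin{lemma}\label{L:grading}
Let $\fg=\C\oplus\fs$ be admissible with $\fs$ simple. Then $\fs$ has a grading $\fs_{-1}\oplus\fs_0\oplus\fs_1$, given by the eigenvalues of $\ad T$ for a self-adjoint $T\in\fs$, such that
\[
\fq:=\{D\in\fs\colon D1\in\C\}=\fs_{-1}\oplus\fs_0.
\]
\end{lemma}

\begin{proof}
The abelian algebra $\fa_s=\fa\cap\fs$ has dimension $d$, and $\fs=\fa_s\oplus\fq$. A subalgebra that strictly contains $\fq$ contains some nonzero $f\in\fa_s$. It then contains $\mathcal U(\fq)\cdot f=\mathcal U(\fq)\mathcal U(\fa_s)\cdot f$, with the adjoint action. This is the ideal generated by $f$, which is $\fs$. So $\fq$ is a maximal subalgebra.

Take a maximal commuting family of self-adjoint elements of $\fs$ that contains the $\fs$-component of $N$, and let $\fh$ be its complex span. By maximality $\fh$ is its own centralizer. By Lemma~\ref{L:basic}(ii) and (iii) it is a Cartan subalgebra, and the roots are real on its self-adjoint elements. So the adjoint of a root vector $E_\alpha$ is a root vector for $-\alpha$. The algebra $\fq$ contains $\fs\cap(\fg^-\oplus\fg^0)$, and is therefore a maximal parabolic subalgebra. Thus there is a simple root $\alpha_0$ such that $\fq=\bigoplus_{j\le0}\fs_j$, where roots are graded by their coefficient of $\alpha_0$. The grading element $T\in\fh$ is self-adjoint. Since $\fs_{j+1}=[\fs_1,\fs_j]$ for $j\ge1$, we only need to show that $\fs_2=0$.

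The functional $\omega(D)=(D1,1)$ is a character of $\fq$. Let $K$ be the Killing form and $t_\alpha\in\fh$ the element dual to $\alpha$. Then $\omega$ vanishes on the root vectors in $\fq$, and on $t_\alpha$ if $\alpha$ has degree zero. For a root $\alpha$ of degree $j\ge1$ we obtain
\[
0<\|E_\alpha1\|^2=\omega([E_\alpha^*,E_\alpha])=-j\,\omega(t_{\alpha_0})\,K(E_\alpha,E_\alpha^*).
\]
So the sign $\sigma_\alpha$ of $K(E_\alpha,E_\alpha^*)$ is the same for all roots of positive degree. The skew-adjoint elements form a real form of $\fs$. For this real form, $\sigma_\alpha$ is $+1$ for the compact roots and $-1$ for the noncompact ones, and hence $\sigma_{\alpha+\beta}=\sigma_\alpha\sigma_\beta$.

Suppose the common sign is $-1$. A root of degree two is a sum of two roots of degree one, so it would have sign $+1$. Hence $\fs_2=0$.

Suppose the common sign is $+1$. Since $\fs_1$ and $\fs_{-1}$ generate $\fs$, the real form is compact. The purely imaginary functions in $\fa_s$ form an abelian subalgebra of it, so $d\le\operatorname{rank}\fs$. On the other hand, summing the simple roots along the path from $\alpha_0$ to any node of the Dynkin diagram gives a root of degree one. So $\dim\fs_1\ge\operatorname{rank}\fs$. As $d=\sum_{j\ge1}\dim\fs_j$, again $\fs_2=0$.
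\end{proof}

\begin{lemma}\label{L:var}
Under the assumptions of Lemma~\ref{L:grading}, the variance function of $\mu$ has one of the two forms in Theorem~\ref{T:law}{\rm(ii)}.
\end{lemma}

\begin{proof}
The operator $N_0=T-\omega(T)\in\fk$ has the eigenspaces $\Pcal^{(k)}=(\fs_1)^k1$, with eigenvalues $k=0,1,\dots$. It is the identity on $H=\Pcal^{(1)}$, so it is real by Lemma~\ref{L:basic}(i). Take a real orthonormal basis of $H$ as coordinates. By Lemma~\ref{L:basic}(iv), $N_0\rho_m=\langle m,\nabla_m\rangle\rho_m$. So the part $\rho^{(k)}_m$ of $\rho_m$ of degree $k$ in $m$ lies in $\Pcal^{(k)}$. Since $x_ix_j\in\Pcal^{(0)}+\Pcal^{(1)}+\Pcal^{(2)}$, the function
\[
V_{ij}(m)+m_im_j=(\rho_m,x_ix_j)
\]
is a polynomial of degree at most two. We distinguish two cases.

\emph{Case 1: $\fs_0$ acts on $\fs_1$ as the full linear algebra.} Then $\fk$ acts on $H$ as the full linear algebra. Let $\Pi$ be the orthogonal projection onto $\Pcal^{(2)}$. For $f,g\in H$ we have $\Pi(fg)=f_1g_11$, where $f_1,g_1$ are the components in $\fs_1$. So $f\otimes g\mapsto\Pi(fg)$ is a $\fk$-equivariant map on the symmetric square of $H$. By Schur's lemma it pulls back the inner product to a multiple of the standard one. Since $u=m+O(\|m\|^2)$, we have $\rho_m^{(2)}=\frac12\Pi\langle m,x\rangle^2$. Hence $(\rho^{(2)}_m,x_ix_j)$ is a fixed multiple of $m_im_j$, which is the first form.

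\emph{Case 2: otherwise.} Write $\fa_s=\{A+\beta(A)+\gamma(A)\colon A\in\fs_1\}$ with linear maps $\beta\colon\fs_1\to\fs_0$ and $\gamma\colon\fs_1\to\fs_{-1}$. As $\fa_s$ is abelian, $[\beta(A),B]=[\beta(B),A]$. Theorem~\ref{T:prol} gives $\beta=[Z,\cdot\,]$ with $Z\in\fs_{-1}$. Then $e^{-\ad Z}\fa_s$ is the graph of a map $\tilde\gamma\colon\fs_1\to\fs_{-1}$. It is abelian, so $[\tilde\gamma(A),B]=[\tilde\gamma(B),A]$, and $\tilde\gamma=0$ by the same theorem. Thus $\fa_s=e^{\ad Z}\fs_1$. (See \citet{fh} for a geometric counterpart of this conjugacy.)

The operator $D=e^{\ad Z}T$ therefore satisfies $[D,f]=f$ for $f\in\fa_s$. Now use a real basis of $\fa_s$ as coordinates. Then $D\chi_u=(\langle u,x\rangle+D1)\chi_u$. From $(D\chi_u,1)=(\chi_u,D^*1)$ we see that $\langle u,m(u)\rangle$ is an affine function of $m(u)$. In other words, $\langle u-u_0,m(u)\rangle$ is constant for some $u_0\in\R^d$. Differentiating once and twice shows that the derivative along $u-u_0$ maps $m$ to $-m$ and $V$ to $-2V$. Hence $\langle m,\nabla_m\rangle V=2V$, which is the second form.
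\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:law}]
Apply Lemma~\ref{L:split} to $\mu$, Lemma~\ref{L:ideals} to $\mu'$, and Lemma~\ref{L:var} to each factor of $\mu'$.
\end{proof}

\section{The dynamics}\label{S:dyn}

Let $X$ be nondegenerate and doubly affine. Apply Theorem~\ref{T:law} to the algebra of Lemma~\ref{L:adm}, and let $X^{(i)}=\Phi_i(X)$ be the component of $\Phi(X)$ with law $\mu_i$.

\begin{lemma}\label{L:blocks}
The processes $X^{(0)},\dots,X^{(r)}$ are independent, nondegenerate and doubly affine. The jumps of $\Phi(X)$ equal those of $X$.
\end{lemma}

\begin{proof}
Apply a jump relation $(\xi,\phi,\psi)$ to $\chi_u$, where $u$ is supported on the normal coordinates of $y$. Both $\int\phi\chi_u\,d\mu$ and $\int\psi\chi_u\,d\mu$ are nonzero polynomials in $u$ times $e^{\|u\|^2/2}$. So $e^{\langle u,\xi\rangle}$ is rational in $u$, and the normal coordinates of $\xi$ vanish. Hence $\Phi(x+\xi)=\Phi(x)+\xi$ for $\nu$-a.e.\ $\xi$.

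By It\^o's formula, the differential characteristics of $X^{(i)}$, when $X$ is at $x\in E$, have the L\'evy--Khintchine exponent
\[
\eta(x,u)=e^{-\langle u,\Phi_i(x)\rangle}\,\Gcal e^{\langle u,\Phi_i\rangle}(x).
\]
By Proposition~\ref{P:mom}, this is analytic in $u$ on a strip around the imaginary vectors. By Theorem~\ref{T:law}(iii) and Lemma~\ref{L:basic}(iv), its Taylor coefficients at zero are affine functions of $\Phi_i(x)$ on $E$. So the same is true of $\eta(x,u)$, and by uniqueness of the L\'evy--Khintchine representation it is true of the characteristics. The same argument applies to $X^*$. Thus $X^{(i)}$ is doubly affine.

By Theorem~\ref{T:law}(iii), $e^{t\Gcal}$ acts on polynomials as the tensor product of the semigroups of the factors. Mixed moments therefore factorize by \eqref{eq:moment}, which gives independence. Nondegeneracy follows from \eqref{eq:stable} and the statement on eigenvalues in Theorem~\ref{T:law}(iii).
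\end{proof}

By Theorems~\ref{T:c96} and~\ref{T:c91}, each $\mu_i$ is, in suitable coordinates, one of the laws (a)--(d) of Theorem~\ref{T:c96} or a Wishart law. We now treat a single block and drop the index. With $m=m(u)$, the relations of Lemma~\ref{L:rel} applied to $\chi_u$ read
\begin{equation}\label{eq:JS}
e^{\langle u,\xi\rangle}\phi_\xi(m)=\psi_\xi(m),\qquad c(m)u=\ell(m).
\end{equation}
Once $\nu$ is known to be finite, they turn the identity $\int\Gcal\chi_u\,d\mu=0$ into
\begin{equation}\label{eq:I}
\big\langle b(m)+\tfrac12\ell(m),u\big\rangle+\int(\psi_\xi-\phi_\xi)(m)\,\nu(d\xi)=0.
\end{equation}

\begin{proposition}\label{P:simple}
Let $X$ be nondegenerate and doubly affine, with one of the laws in Theorem~\ref{T:c96}. Then $X$ is a linear migration process, a gamma--Poisson process, a square-root diffusion, an Ornstein--Uhlenbeck process, or a pair of independent processes of the first and last kind.
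\end{proposition}

\begin{proof}
Let $\Theta(u)$ be the expression in parentheses in cases (b)--(d), and $\Theta=1$ in case (a). The map $\phi\mapsto\tilde\phi=\Theta\cdot\phi(m(u))$ is an isomorphism from the affine functions onto a space $\Wcal$ of entire functions. This space is spanned by $e^{u_1},\dots,e^{u_n}$ together with
\[
\text{(a) } 1,\ t_k;\qquad\text{(b) } 1;\qquad\text{(c) } 1,\ t_k,\ s+\tfrac12\|t\|^2;\qquad\text{(d) }\cos s,\ \sin s.
\]
Let $x_0$ be $1$ in case (a), $p+\epsilon|x|$ in case (b), and the coordinate dual to $s$ in case (c). Then, for one constant $C>0$,
\[
\tilde x_0=C,\qquad\tilde x_i=C\pi_ie^{u_i}\quad(1\le i\le n).
\]

\emph{Jumps.} Compare the exponents on the two sides of $e^{\langle u,\xi\rangle}\tilde\phi_\xi=\tilde\psi_\xi$. As $\xi$ is real and nonzero, $\xi=e_j-e_i$ for a unique pair $i\ne j$ in $\{0,\dots,n\}$, with $i,j\ge1$ in case (d). Moreover $\tilde\phi_\xi=g\,e^{\langle u,e_i\rangle}$ and $\tilde\psi_\xi=g\,e^{\langle u,e_j\rangle}$ for one polynomial $g$. One of $i,j$ is nonzero, so $g$ is constant. Hence $F$ has the form \eqref{eq:F} for some rate matrix $Q$, and
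\begin{equation}\label{eq:traffic}
\int(\psi_\xi-\phi_\xi)\,\nu(d\xi)=\sum_{i\ne j}q_{ij}\Big(\frac{\pi_i}{\pi_j}x_j-x_i\Big)=\sum_j\frac{(\pi Q)_j}{\pi_j}\,x_j,
\end{equation}
where $\pi_0=1$.

\emph{Diffusion and drift.} Let $v$ be a column of $c$, or the field $b+\frac12\ell$. By \eqref{eq:JS} and \eqref{eq:I},
\begin{equation}\label{eq:field}
\langle\tilde v(u),u\rangle\in\Wcal.
\end{equation}
The functions in $\Wcal$ are periodic in $u_1,\dots,u_n$, so $v_1=\dots=v_n=0$. In case (b) this gives $c=\ell=b=0$, and then $\pi Q=0$ by \eqref{eq:I} and \eqref{eq:traffic}. In case (d) there is periodicity in $s$ too, so $c=\ell=b=0$. The coordinate dual to $s$ then never moves, and this case is excluded. In cases (a) and (c), \eqref{eq:field} also shows that $\tilde v$ contains no term $e^{u_i}$.

In case (a), let $y$ be the normal coordinates. By \eqref{eq:field}, $v=\eta+Sy$ with $\eta$ constant and $S$ skew-symmetric. The derivative $\partial_lc_{jk}$ is thus symmetric in $(j,k)$ and skew in $(k,l)$, so it vanishes. Hence $c$ is a constant matrix $a_0$, and $\ell=a_0y$. Applied to $b+\frac12\ell=\eta+Sy$, equations \eqref{eq:I} and \eqref{eq:traffic} give $\eta=0$ and $\pi Q=0$. The generator is the sum of that of \eqref{eq:OU} and that of \eqref{eq:F}, and the two parts are independent by \eqref{eq:moment}.

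In case (c), put $\varrho=s+\frac12\|t\|^2$. Then $\tilde v$ and
\[
\tilde v_s\,(\varrho-\tfrac12\|t\|^2)+\langle\tilde v_t,t\rangle
\]
are affine in $(\varrho,t)$. The terms of highest degree show that $\tilde v_s$ is constant, that is, $v_s$ is a multiple of $x_0$. By symmetry the whole $s$-column of $\tilde c$ is constant. If $t$ is present, the quadratic terms for this column give $c_{ss}=0$. Positive semidefiniteness makes the column vanish, so $\ell_s=0$ and $b_s$ is a multiple of $x_0$. Then $x_0$ evolves deterministically, which is excluded.

So $t$ is absent. We have $c_{ss}=2\alpha x_0$ and $b_s+\frac12\ell_s=\gamma x_0$ for constants $\alpha\ge0$ and $\gamma$. The form of $\Lambda$ gives $m_0s=m_0-p-|m|$. Hence $\ell_s=2\alpha(x_0-p-|x|)$, and \eqref{eq:I} becomes
\[
\gamma(x_0-p-|x|)+\sum_j\frac{(\pi Q)_j}{\pi_j}\,x_j=0.
\]
The constant term gives $\gamma=0$, and then $\pi Q=0$. Nondegeneracy gives $\alpha>0$. These are the characteristics in Definition~\ref{D:gp}, or those of a square-root diffusion if $n=0$.

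In all remaining cases $Q$ has a positive invariant vector, so its communicating classes are closed. A class $I$ that does not contain $0$ would make $\sum_{i\in I}x_i$ constant in time. Hence $Q$ is irreducible.
\end{proof}

\begin{proposition}\label{P:wish}
A nondegenerate doubly affine process with a Wishart law is a Wishart process.
\end{proposition}

\begin{proof}
Here $m=(\ee-u)^{-1}$ is rational in $u$, so \eqref{eq:JS} excludes jumps. It also shows that the rational map $m\mapsto c(m)m^{-1}=c(m)\ee-\ell(m)$ is affine. This map is a sum of homogeneous parts of degrees $-1$ and $0$. So $c$ is linear, and $c(m)m^{-1}=2a$ is constant. Differentiating in the direction $x$ gives $c(x)m^{-1}=c(m)P(m^{-1})x$. Take the inner product with $w=m^{-1}$ to get
\[
\langle w,c(x)w\rangle=2\langle P(w)a,x\rangle.
\]
The matrix $c(\ee)=\int c\,d\mu$ is positive semidefinite and equals multiplication by $2a$. So $a$ is a square. Also $\ell(x)=2a\circ x-2a$.

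By \eqref{eq:I}, the field $v(x)=b(x)+a\circ x-a$ satisfies $\langle v(m),\ee-m^{-1}\rangle=0$. Separating the degrees shows that $v=\delta$ is linear, with $\langle\delta m,\ee\rangle=\langle\delta m,m^{-1}\rangle=0$. Insert $m=\ee-h$ and expand to third order in $h$. This gives $\delta\ee=0$, $\langle\delta h,h\rangle=0$ and $\langle\delta h,h^2\rangle=0$. So $\delta$ annihilates the inner product and the symmetric trilinear form $\langle x\circ y,z\rangle$, and is therefore a derivation. This is \eqref{eq:wish}. Stability follows from \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Necessity.} By Lemma~\ref{L:blocks} and the two propositions, $\Phi(X)$ consists of independent processes $Y$, $W$ and $Z$, apart from constant coordinates. Here $Y$ is Ornstein--Uhlenbeck, $W$ is a Wishart process in some $J$ and includes the square-root diffusions, and $Z$ is a vector of independent migration and gamma--Poisson processes. It remains to undo $\Phi$.

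Each coordinate of $Z$ is proportional to the rate of one of the jumps \eqref{eq:F}, because $Q$ is irreducible. Since $\Phi(X)$ and $X$ have the same jumps, this rate is an affine function of $X$. So $Z$ is an affine function of $X$. The normal coordinates of $X^{(0)}$ are affine in $X$ by construction. There are no others. Indeed, suppose a block $\mu_i$ with $i\ge1$ were of type (a) with a normal coordinate $f$. Its operator $N_0$ multiplies the orthogonal polynomials by their degree, so $[N_0,f]=f-2\partial_f$. Then $[[N_0,f],f]=-2$ would be a nonzero constant in $[\fg,\fg]=\fs$, which is impossible.

Put $\widehat W=(YY^\top,W)$, and let $U$ be the space of $u\in\S^n\oplus J$ for which $\langle u,\widehat W\rangle$ is an affine function of $X$. By the form of $\Phi$, the space $U$ projects onto $J$, and $X$ is affinely equivalent to $(Z,Y,\Pi_U\widehat W)$.

Let $(a,\delta)$ be the parameters of $\widehat W$. Up to constants, $\Gcal$ acts on the functions $\langle u,\widehat W\rangle$ by $Ru=-a\circ u-\delta u$. Since $\widehat W$ has identity covariance, $\Gcal^*$ acts by $R^\top u=-a\circ u+\delta u$. Both preserve the affine functions of $X$, so $a\circ U\subseteq U$ and $\delta U\subseteq U$. The diffusion matrix of $X$ is affine, so $P(u)a\in U$ for $u\in U$.

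The maps $g_t=e^{tR}$ preserve $U$. They are automorphisms of the cone of squares, so $P(g_tu)=g_tP(u)g_t^\top$ \citep[Chapter~III]{fk}. Hence $P(u)g_t^\top a\in U$ for $u\in U$. As $R$ is stable and $R^\top\ee=-a$, we have $\int_0^\infty g_t^\top a\,dt=\ee$. Therefore $u^2=P(u)\ee\in U$. So $U$ is a subalgebra, and $(Y,\Pi_U\widehat W)$ is a Wishart--Gaussian process.

\emph{Existence and sufficiency.} Consider first a migration, gamma--Poisson, Ornstein--Uhlenbeck or Wishart generator $\Gcal$ with its law $\mu$. Let $\Gcal^*$ have the reversed parameters. We check \eqref{eq:dual}.

For the jumps, the formulas for $\mu$ show that $(e_j-e_i,x_i,\pi_ix_j/\pi_j)$ is a jump relation, and $\pi Q=0$ says that the total jump rates of $\Gcal$ and $\Gcal^*$ agree. The diffusion parts in Definition~\ref{D:gp} and in \eqref{eq:OU} are handled by ordinary integration by parts. In the Wishart case, multiplication by $m$ commutes with multiplication by $m^{-1}$, and so \eqref{eq:wish} gives $c(m)m^{-1}=2a$. Hence $c(m)u=\ell(m)$ with $\ell(x)=2a\circ x-2a$. By Fourier inversion, each $(cw,\langle w,\ell\rangle)$ is a flow relation. So is $(\delta x,0)$, because $e^{t\delta}$ preserves $\mu$. These relations give \eqref{eq:dual}. In particular $\int\Gcal f\,d\mu=0$ for $f\in C_c^\infty$.

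Next we verify the positive maximum principle on $E$. Suppose $f\in C_c^\infty$ attains a nonnegative maximum over $E$ at $\bar x$. Let $h$ be smooth, zero at $\bar x$, positive elsewhere, and constant outside a compact set. Put $g=f-\varepsilon h$. By convexity $ke^{kg}\Gcal g\le\Gcal e^{kg}$ on $E$, so $\int e^{kg}\Gcal g\,d\mu\le0$. As $k\to\infty$, the normalized measures $e^{kg}\mu$ converge to $\delta_{\bar x}$. So $\Gcal g(\bar x)\le0$, and letting $\varepsilon\to0$ gives $\Gcal f(\bar x)\le0$.

Echeverr\'ia's theorem \citep[Theorem~4.9.17]{ek} says that the positive maximum principle and $\int\Gcal f\,d\mu=0$, on a dense subalgebra of $C_0(E)$, yield a stationary solution of the martingale problem with law $\mu$. The martingale property extends to polynomials. So $X$ minus its integrated mean drift is an $L^2$-continuous martingale, and $X$ has a c\`adl\`ag version, which extends to all $t\in\R$ by stationarity. Its law is unique by \eqref{eq:moment}. By \eqref{eq:moment} and \eqref{eq:dual}, $X^*$ has the same mixed moments as the stationary process with generator $\Gcal^*$, and hence the same law. So $X$ is doubly affine, with the stated reversal.

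Now let $U$ be as in Definition~\ref{D:wg}. For $u\in U$, the elements $a\circ u$, $\delta u$ and $P(u)a$ lie in $U$. The covariation of $\langle u,\widehat W\rangle$ and $Y$ has a density that is linear in $Y$. So $(Y,\Pi_U\widehat W)$ is affine in both directions of time. Vectors of independent doubly affine processes are doubly affine.

Finally we check nondegeneracy by \eqref{eq:stable}. For Wishart--Gaussian processes, stability is inherited from $Y$ and $\widehat W$. In the other two families, irreducibility of $Q$ and $\alpha>0$ give every nonzero $f\in H$ a nonzero quadratic variation. So $\operatorname{Re}(\Gcal f,f)<0$, and $\Gcal$ is stable on $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:transform}]
We have $\Gcal^*x=Mx$. By Lemma~\ref{L:basic}(iv), $e^{t\Gcal}\rho_m=\rho_{e^{tM}m}$ in each degree of $m$. The Taylor series of $\rho_m$ converges in $L^2(\mu)$ near zero, and $e^{tM}$ is bounded for $t\ge0$. So we may apply \eqref{eq:moment} term by term.
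\end{proof}

\section{Examples and special cases}\label{S:ex}

Throughout this section $X$ is nondegenerate and doubly affine, and all statements hold up to an invertible affine map.

\paragraph{Dimension $d=1$.} There are five types: the Ornstein--Uhlenbeck process, the square-root diffusion, and the linear birth--death processes with binomial, Poisson and negative binomial law. All of them are reversible.

\paragraph{Dimension $d=2$.} Besides pairs of independent one-dimensional processes, we obtain
\begin{enumerate}
\item migration processes on a discrete triangle or on $\N^2$;
\item gamma--Poisson processes on $\R_+\times\N$;
\item Ornstein--Uhlenbeck processes on $\R^2$;
\item $(Y,Y^2)$ on a parabola, where $Y$ is a scalar Ornstein--Uhlenbeck process;
\item $(Y,Y^2+W)$ on the region above a parabola, where $W$ is an independent square-root diffusion with twice the mean reversion rate of $Y$.
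\end{enumerate}
The last two arise from $n=1$ and $\dim U=1$ in Definition~\ref{D:wg}. Their variance functions are not quadratic, and they show that the nonlinear map $\Phi$ in Theorem~\ref{T:law} cannot be avoided. Only (i) and (iii) can fail to be reversible.

\paragraph{Compact state spaces.} All components other than the migration processes with $\epsilon=-1$ are unbounded. So if $E$ is compact, then $X$ is a vector of independent copies, possibly with different parameters, of the simplex chains of \citet[Section~5]{kl}, with some rates allowed to vanish. The case $p=1$ covers every irreducible finite Markov chain, placed on the vertices of a simplex.

\paragraph{Polyhedral state spaces.} Suppose that $E$ is a convex polyhedron, for instance $\R_+^k\times\R^n$. Since $E$ is connected, $X$ is Wishart--Gaussian. If $U\not\subseteq J$, then $U$ contains a square $u$ whose component $u_0\in\S^n$ is nonzero. The values of $(Y,\langle u,\widehat W\rangle)$ then form a linear image of $E$ whose lower boundary is the graph of $y\mapsto\frac12\langle y,u_0y\rangle$. This image is not a polyhedron, so $U=J$. The cone of squares of $J$ is polyhedral only if $J=\R^k$. Hence $X$ consists of independent square-root diffusions and an independent Ornstein--Uhlenbeck process. Any jumps, any stochastic volatility in the real coordinates, or any drift interaction between the positive coordinates makes the time reversal fail to be affine.

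\appendix

\section{Results on variance functions and graded Lie algebras}\label{APP}

In the first two theorems, $\mu$ is a probability measure on $\R^d$ that does not live on a hyperplane, its Laplace transform $\Lambda$ is finite near zero, and $V$ is its variance function \eqref{eq:rho}.

\begin{theorem}[\citealp{c96}]\label{T:c96}
Suppose that $V(m)$ is a multiple of $mm^\top$ plus an affine function of $m$. Then, after an invertible affine transformation of $\mu$, the function $\Lambda$ is proportional to one of
\begin{enumerate}[label={\rm(\alph*)}]
\item $\exp\big(\sum_{i=1}^n\pi_ie^{u_i}+\frac12\|t\|^2\big)$, where $u=(u_1,\dots,u_n,t)$;
\item $\big(1-\epsilon\sum_{i=1}^n\pi_ie^{u_i}\big)^{-\epsilon p}$, where $n=d$, $\epsilon=\pm1$, and $p\in\N$ if $\epsilon=-1$;
\item $\big(1-s-\frac12\|t\|^2-\sum_{i=1}^n\pi_ie^{u_i}\big)^{-p}$, where $u=(u_1,\dots,u_n,s,t)$;
\item $\big(\cos(s+s_0)-\sum_{i=1}^n\pi_ie^{u_i}\big)^{-p}$, where $u=(u_1,\dots,u_n,s)$ and $s_0\in\R$.
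\end{enumerate}
Here $n\ge0$, $\pi_i>0$ and $p>0$, the variable $s$ is scalar, and the vector $t$ may be absent. The expressions in parentheses in {\rm(b)--(d)} are positive at $u=0$.
\end{theorem}

These are the $2d+4$ simple quadratic types, written for an arbitrary member of the exponential family and an arbitrary convolution power.

\begin{theorem}[\citealp{c91}]\label{T:c91}
If $V$ is a homogeneous quadratic polynomial, then $\mu$ is the image of a Wishart law \eqref{eq:wishlaw} under an invertible linear map.
\end{theorem}

The last result is the prolongation theorem for simple graded Lie algebras of depth one. See \citet{kn} and \citet[Section~5]{yamaguchi}.

\begin{theorem}\label{T:prol}
Let $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$ be a complex simple graded Lie algebra with $\fs_1\ne0$, such that $\fs_0$ does not act on $\fs_1$ as the full linear algebra.
\begin{enumerate}
\item Every linear map $\beta\colon\fs_1\to\fs_0$ with $[\beta(A),B]=[\beta(B),A]$ for all $A,B$ has the form $\beta=[Z,\cdot\,]$ with $Z\in\fs_{-1}$.
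\item Every linear map $\gamma\colon\fs_1\to\fs_{-1}$ with $[\gamma(A),B]=[\gamma(B),A]$ for all $A,B$ is zero.
\end{enumerate}
\end{theorem}

\end{document}
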